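\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\fl}{\mathit{fl}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}

\begin{document}
\title{Sharp turns of typical geodesics on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed flat surface of genus $g\geq 2$ with volume entropy $e(S)$. Dankwart showed that a typical geodesic runs through a given arc $c$ between singularities with frequency comparable to $\exp(-e(S)l(c))$. We give a short proof. It rests on one application of the Borel--Cantelli lemma, which shows that almost every geodesic ray makes a sharp turn at a singularity. We also give short proofs of Dankwart's two lower bounds for the asymptotic quotient of flat and hyperbolic length.
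\end{abstract}
\maketitle

\section{Introduction}
A half-translation structure on a closed surface $X$ of genus $g\geq 2$ makes it a flat surface $S$ with finitely many singularities. Geodesics branch at the singularities, so the geodesic flow is defined on the space $\G S$ of all parametrized bi-infinite local geodesics. The Patterson--Sullivan measures on the boundary of the universal cover $\tS$ induce a finite invariant measure $\mu$ on $\G S$, see Section \ref{sectflow}. The word \emph{typical} refers to this measure.

The first and main part of this note concerns the following theorem of Dankwart \cite[Theorem 5.1]{Dan}. Let $c$ be a compact locally geodesic arc of positive length. Prolong each end of $c$ until it reaches a singularity, leaving singular ends as they are. The result $c_{ext}$ is the largest extension which is forced by $c$. Its length may be infinite, in which case the exponentials below are read as $0$.

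\begin{Thm*}[Theorem \ref{Thmfreq}]
There is a constant $C(S)>0$ such that a typical geodesic passes through every such arc $c$ with a frequency $\varLambda(c)$ satisfying
$$C(S)^{-1}\exp(-e(S)l(c_{ext}))\leq \varLambda(c)\leq C(S)\exp(-e(S)l(c_{ext})).$$
\end{Thm*}

The main difficulty is caused by flat strips. Two boundary points can be joined by many geodesics, and asymptotic rays need not approach each other. Both phenomena must be shown to be negligible, in order to define $\mu$ and to prove that it is ergodic. In \cite{Dan} this takes three steps. Masur's quadratic bound for saddle connections \cite{Mas} and a Hausdorff dimension estimate exclude rays with finitely many singularities. A Cantor set construction excludes ``quasi-straight'' rays. The Gauss--Bonnet formula shows that the remaining rays merge. The estimate for the shadow of a singularity requires in addition the density of saddle connection directions and a connecting theorem for geodesics from \cite{Dan2}.

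Later, Ricks \cite{Ric} constructed the measure and proved its ergodicity for rank one $\Cat(0)$ spaces, by way of a structure theorem for flat strips. Call, Constantine, Erchenko, Sawyer and Work \cite{CCESW} studied equilibrium states on flat surfaces using specification. Colognese and Pollicott \cite{CP} obtained counting and distribution results for paths of saddle connections from infinite transition matrices and a Tauberian theorem.

Our proof needs none of these results. It uses elementary $\Cat(0)$ geometry, the defining properties of the Patterson--Sullivan measures and Birkhoff's theorem. Call a turn of a geodesic \emph{sharp} if its angle exceeds $\pi$ by a fixed amount on both sides. Sorting the rays from a point by their \emph{first} sharp turn gives disjoint sets, whose measures are therefore summable. The Borel--Cantelli lemma then shows that almost every ray turns sharply (Proposition \ref{Propturn}). A distant sharp turn of one ray lies on every asymptotic ray, so almost surely asymptotic rays merge. This replaces all three steps above.

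The remaining ingredients are known, and we prove them in the form needed here. The compactness argument in Lemma \ref{Lemshadow} is that of \cite[Lemma 4.2]{Dan}, where it serves the Cantor set construction; we observe that it gives the shadow estimate directly. The upper bound for shadows and its use with the Borel--Cantelli lemma go back to Sullivan \cite{Sul}. The stability of turns by more than $\pi$ is also used in \cite[Section 2]{CCESW}. The ergodicity argument is Hopf's \cite{Hop}, and the final computation with a product of two shadows follows \cite{Dan}.

The second part is independent of the first and treats the other theorem of \cite{Dan}. Let $F$ be the asymptotic quotient of flat and hyperbolic length along a Liouville-typical geodesic of the hyperbolic metric conformal to $S$. Let $\lambda(Y)$ be the flat size, in the sense of Rafi \cite{Raf}, of a component $Y$ of the hyperbolic thick part.

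\begin{Thm*}[Theorem \ref{Thmentropy}, Theorem \ref{Thmrafi}]
We have $F\geq e(S)^{-1}$, and $F\geq A\cdot\lambda(Y)$ for a constant $A>0$ depending only on the genus.
\end{Thm*}

The first bound is proved by a shortened form of the volume comparison in \cite{Dan}. For the second, we apply the collar lemma to the geodesic current of the flat metric constructed by Duchin, Leininger and Rafi \cite{DLR}. Rafi's comparison theorem is not needed. For a related comparison of currents with hyperbolic metrics see \cite{Sap}.

Section \ref{sectprel} fixes the background. Section \ref{sectrays} shows that typical rays turn sharply and merge, and Section \ref{sectflow} deduces the frequency theorem. The bounds for $F$ are proved in Section \ref{sectcomp}.

\section{Preliminaries about flat surfaces and their boundary}\label{sectprel}
\subsection{Geometry of flat surfaces}
The metric of $S$ is locally euclidean outside a finite nonempty set of singularities, where the cone angles are at least $3\pi$. The universal cover $\tS$ is a proper $\Cat(0)$ space, and the deck group $\Gamma$ acts on it freely and cocompactly. It is equivariantly quasi-isometric to the hyperbolic plane. Hence it is Gromov hyperbolic, and its Gromov boundary $\partial\tS$ agrees with its visual boundary. We use the following standard facts, see \cite[Chapters II.1--3, II.8, III.H.3]{BH} and \cite[Section 8]{Str}.

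\begin{enumerate}[(G1)]
\item Local geodesics in $\tS$ are geodesics. For $x\in\tS$ and $z\in\tS\cup\partial\tS$ there is a unique geodesic $[x,z]$, and it depends continuously on $z$. Any two distinct boundary points are joined by at least one geodesic line. The closed $R$-neighborhood of a geodesic is convex.
\item The directions at $p\in\tS$ form a circle whose length is the cone angle at $p$, and each of them starts a geodesic ray. For $y,z\neq p$ let $\angle_p(y,z)$ be the distance in this circle between the directions of $[p,y]$ and $[p,z]$. It is continuous in $z$ and may exceed $\pi$. The path $[y,p]\cup[p,z]$ is a geodesic if and only if $\angle_p(y,z)\geq\pi$.
\item For $x,y\in\tS$, the angle $\min\{\angle_p(x,y),\pi\}$ is at most the euclidean comparison angle. In particular $\angle_p(x,y)\to0$ if $x,y$ are fixed and $d(x,p)\to\infty$.
\end{enumerate}

\noindent\textbf{Convention:} We fix $D>0$ such that every point of $\tS$ lies within distance $D$ of a singularity. We also fix $0<\epsilon<\pi$ such that all singular cone angles are at least $2\pi+3\epsilon$, for instance $\epsilon=\pi/3$.

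\subsection{Patterson--Sullivan measures}
The volume entropy $h:=e(S)>0$ is the exponential growth rate of the measure of balls in $\tS$, for any nonzero $\Gamma$-invariant Radon measure. For $\eta\in\partial\tS$ let
$$b_\eta(x,y):=\lim_{z\to\eta}\bigl(d(x,z)-d(y,z)\bigr).$$
This function is continuous. It satisfies $b_\eta(x,y)+b_\eta(y,y')=b_\eta(x,y')$ and $|b_\eta(x,y)|\leq d(x,y)$, and it equals $d(x,y)$ if $y\in[x,\eta]$.

Patterson's construction \cite{Pat,Sul,Coo} gives finite nonzero Borel measures $\nu_x$, $x\in\tS$, on $\partial\tS$ with
\begin{equation}\label{eqPS}
\gamma_*\nu_x=\nu_{\gamma x}\quad(\gamma\in\Gamma),\qquad
\frac{d\nu_x}{d\nu_y}(\eta)=\exp(-h\,b_\eta(x,y)).
\end{equation}
See \cite[Section 2]{Ric} for this formulation. All $\nu_x$ have the same null sets, and ``almost every'' on $\partial\tS$ refers to them. Their common support is closed and $\Gamma$-invariant. Since $\Gamma$ acts on $\partial\tS$ as a cocompact Fuchsian group acts on the circle, all orbits are dense. So every nonempty open subset of $\partial\tS$ has positive measure.

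\section{Typical boundary points}\label{sectrays}
\begin{Def}
A geodesic $[y,z]$ makes a sharp turn at an interior point $p$ if $\angle_p(y,z)\geq\pi+\epsilon$.
\end{Def}
Sharp turns occur only at singularities. For a singularity $p\in\tS$ and a point $x\neq p$ consider the closed sets $T_x(p)\subset sh_x(p)\subset N_x(p)$ in $\partial\tS$ given by
\begin{align*}
T_x(p)&:=\{\eta:\angle_p(x,\eta)\geq\pi+\epsilon\},\\
sh_x(p)&:=\{\eta:\angle_p(x,\eta)\geq\pi\},\\
N_x(p)&:=\{\eta:d(p,[x,\eta])\leq D\}.
\end{align*}
By (G2), they correspond to the rays from $x$ which turn sharply at $p$, pass through $p$, and pass near $p$, respectively.

\begin{Lem}\label{Lemshadow}
There are constants $a,M,K>0$, depending only on $S$, such that for every singularity $p$ and every $x\neq p$
\begin{gather}
a\leq\nu_p(T_x(p))\leq\nu_p(sh_x(p))\leq M,\label{eqsector}\\
\nu_x(N_x(p))\leq K\,\nu_x(T_x(p)).\label{eqcompare}
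\end{gather}
\end{Lem}
\begin{proof}
Cut the circle of directions at $p$ into finitely many arcs of length at most $\epsilon/2$. The rays from $p$ which start in the interior of one of these arcs end in a nonempty open subset of $\partial\tS$, which has positive $\nu_p$-measure. The directions which define $T_x(p)$ form an arc of length at least $(2\pi+3\epsilon)-2(\pi+\epsilon)=\epsilon$, and this contains one of the small arcs. So $\nu_p(T_x(p))$ has a positive lower bound independent of $x$. There are only finitely many $\Gamma$-orbits of singularities, and \eqref{eqsector} follows with $M:=\max_p\nu_p(\partial\tS)$.

On $T_x(p)$ we have $b_\eta(x,p)=d(x,p)$. If $\eta\in N_x(p)$, choose $y\in[x,\eta]$ with $d(y,p)\leq D$. Then $b_\eta(x,p)=d(x,y)+b_\eta(y,p)\geq d(x,p)-2D$. So \eqref{eqPS} gives
\begin{equation}\label{eqshadow}
\nu_x(T_x(p))\geq a\,e^{-hd(x,p)},\qquad \nu_x(N_x(p))\leq Me^{2hD}e^{-hd(x,p)}.
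\end{equation}
This proves \eqref{eqcompare} with $K:=Me^{2hD}/a$.
\end{proof}

Every $\eta$ lies in $N_x(p)$ for singularities $p$ arbitrarily far from $x$. By \eqref{eqshadow}, the measures $\nu_x$ therefore have no atoms.

The next proposition is the key step.

\begin{Prop}\label{Propturn}
Let $x\in\tS$. For almost every $\eta$ the ray $[x,\eta]$ makes a sharp turn.
\end{Prop}
\begin{proof}
Let $V$ be the set of singularities $p\neq x$ such that $[x,p]$ makes no sharp turn. If $p\in V$ and $\eta\in T_x(p)$, then $p$ is the first sharp turn of $[x,\eta]$. Hence the sets $T_x(p)$, $p\in V$, are disjoint, and by \eqref{eqcompare}
$$\sum_{p\in V}\nu_x(N_x(p))\leq K\sum_{p\in V}\nu_x(T_x(p))\leq K\,\nu_x(\partial\tS)<\infty.$$
By the Borel--Cantelli lemma, for almost every $\eta$ only finitely many points of $V$ lie within distance $D$ of $[x,\eta]$.

Fix such an $\eta$, and choose singularities $p_n\neq x$ within distance $D$ of $[x,\eta]$ with $p_n\to\eta$. Let $q_n$ be the first sharp turn of $[x,p_n]$, or $q_n:=p_n$ if there is none. Then $q_n\in V$, and by convexity $q_n$ lies within distance $D$ of $[x,\eta]$. So, along a subsequence, $q_n$ is a fixed point $q$ different from $p_n$. This means that $\angle_q(x,p_n)\geq\pi+\epsilon$. In the limit $\angle_q(x,\eta)\geq\pi+\epsilon$, so $[x,\eta]$ turns sharply at $q$.
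\end{proof}

Let $\Omega$ be the set of those $\eta$ for which $[p,\eta]$ makes a sharp turn for every singularity $p$. It is a $\Gamma$-invariant Borel set. It has full measure by Proposition \ref{Propturn}, because there are only countably many singularities.

\begin{Cor}\label{Cormerge}
Any two rays to a point $\eta\in\Omega$ share a subray, and they contain infinitely many singularities. Two distinct points of $\Omega$ are joined by exactly one geodesic line, up to parametrization.
\end{Cor}
\begin{proof}
Fix a singularity $p$. The ray $[p,\eta]$ has a sharp turn $q_1$, its subray $[q_1,\eta]$ has a sharp turn $q_2$, and so on. Since the singularities are discrete, $d(p,q_n)\to\infty$. For any $y\in\tS$ and all large $n$, (G3) gives
$$\angle_{q_n}(y,\eta)\geq\angle_{q_n}(p,\eta)-\angle_{q_n}(p,y)\geq(\pi+\epsilon)-\epsilon=\pi.$$
So $[y,\eta]$ contains $[q_n,\eta]$ for all large $n$, which proves the first claim. Two lines with the same endpoints in $\Omega$ thus agree near both ends. They agree in between because geodesic segments are unique.
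\end{proof}

\section{Geodesic flow}\label{sectflow}
\subsection{Construction and ergodicity of the measure}
We recall the definition of $\mu$ used in \cite{Dan}. Let $\G\tS$ be the space of unit speed geodesics $\alpha:\R\to\tS$ with the topology of locally uniform convergence. Then $\G S=\G\tS/\Gamma$, and the geodesic flow on both spaces is $(g_t\alpha)(u):=\alpha(t+u)$.

Fix $x\in\tS$, and let $\triangle$ be the diagonal of $\Omega^2$. By Corollary \ref{Cormerge}, the map
$$\alpha\mapsto\bigl(\alpha(-\infty),\ \alpha(+\infty),\ b_{\alpha(+\infty)}(x,\alpha(0))\bigr)$$
is a continuous bijection from the Borel set of geodesics with both endpoints in $\Omega$ onto $(\Omega^2-\triangle)\times\R$. It is therefore a Borel isomorphism, and it turns $g_t$ into translation of the last coordinate. On $\Omega^2-\triangle$ put
\begin{equation}\label{eqcurrent}
d\tilde\nu(\eta,\zeta):=\exp\bigl(h\,b_\eta(x,y)+h\,b_\zeta(x,y)\bigr)\,d\nu_x(\eta)\,d\nu_x(\zeta),
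\end{equation}
where $y$ is a point on the line from $\eta$ to $\zeta$. The choice of $y$ is irrelevant, since $b_\eta(y,y')+b_\zeta(y,y')=0$ for $y,y'$ on this line. By \eqref{eqPS}, $\tilde\nu$ does not depend on $x$ and is $\Gamma$-invariant. As $\nu_x$ has no atoms, $\tilde\nu$ is equivalent to $\nu_x\times\nu_x$.

The measure $\tilde\mu:=\tilde\nu\times dt$ on $\G\tS$ is invariant under $\Gamma$ and $g_t$. The geodesics with $d(x,\alpha(0))\leq R$ have measure at most $2Re^{2hR}\nu_x(\partial\tS)^2$. So restricting $\tilde\mu$ to a fundamental domain defines a finite nonzero $g_t$-invariant measure $\mu$ on $\G S$. It is characterized by
\begin{equation}\label{equnfold}
\tilde\mu(B)=\int_{\G S}\#\{\text{lifts of $\alpha$ which lie in }B\}\,d\mu(\alpha)
\end{equation}
for Borel sets $B\subset\G\tS$.

\begin{Prop}\label{Properg}
The geodesic flow is ergodic with respect to $\mu$.
\end{Prop}
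\begin{proof}
Let $f$ be a bounded Borel function on $\G S$ such that $f(\alpha)$ depends only on the restriction of $\alpha$ to a fixed compact interval. Such functions are dense in $L^1(\mu)$, so it suffices to show that their time averages are constant almost everywhere. Lift $f$ to $\G\tS$ and put
$$f^\pm(\alpha):=\limsup_{T\to\infty}\frac1T\int_0^Tf(g_{\pm t}\alpha)\,dt.$$
If both endpoints of $\alpha$ lie in $\Omega$, then by Corollary \ref{Cormerge} the value $f^+(\alpha)$ depends only on $\zeta=\alpha(+\infty)$, and $f^-(\alpha)$ only on $\eta=\alpha(-\infty)$. By Birkhoff's theorem $f^+=f^-$ almost everywhere. That is, $f^+(\zeta)=f^-(\eta)$ for $(\nu_x\times\nu_x)$-almost every $(\eta,\zeta)$. By Fubini's theorem there is one $\eta$ for which this holds for almost every $\zeta$. So $f^+$ is constant almost everywhere.
\end{proof}

\subsection{Typical behavior}
Let $c:[0,s]\to S$ be a local geodesic with $s>0$. A geodesic $\alpha\in\G S$ \emph{passes through $c$ at time $t$} if $(g_t\alpha)|_{[0,s]}=c$. The \emph{frequency} of $c$ along $\alpha$ is the limit, as $T\to\infty$, of the number of passage times in $[-T,T]$ divided by $2T$.

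\begin{Thm}\label{Thmfreq}
For $\mu$-almost every $\alpha$, the frequency of every arc $c$ along $\alpha$ exists and equals a number $\varLambda(c)$ independent of $\alpha$. If $c_{ext}$ is infinite, then $\varLambda(c)=0$. Otherwise, if $[p,q]$ is a lift of $c_{ext}$, then
\begin{equation}\label{eqformula}
\varLambda(c)=\frac{\nu_p(sh_q(p))\,\nu_q(sh_p(q))}{\mu(\G S)}\,\exp(-e(S)l(c_{ext})).
\end{equation}
In particular, there is a constant $C(S)>0$ such that for all $c$
$$C(S)^{-1}\exp(-e(S)l(c_{ext}))\leq\varLambda(c)\leq C(S)\exp(-e(S)l(c_{ext})).$$
\end{Thm}
\begin{proof}
Geodesics do not branch at regular points. So passages through $c$ and through $c_{ext}$ correspond to each other by a fixed shift of time. If $c_{ext}$ is infinite, it contains a ray without singularities. By Corollary \ref{Cormerge}, almost every geodesic contains no such ray, and hence passes through none of these arcs $c$.

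We may therefore assume that $c=c_{ext}$ lifts to a segment $[p,q]$ between two singularities. There are only countably many such arcs, so it is enough to treat one of them.

Let $f(\alpha)$ be the number of passage times in $(0,1]$. Between two passage times $\alpha$ describes a geodesic loop, which is not contractible. So passage times are separated by at least the systole of $S$, and $f$ is bounded by a constant depending only on $S$. It follows that $\int_{-T}^Tf(g_t\alpha)\,dt$ differs by a bounded amount from the number of passage times in $[-T,T]$. By Proposition \ref{Properg} and Birkhoff's theorem, the frequency is almost surely
$$\varLambda(c)=\frac1{\mu(\G S)}\int f\,d\mu.$$

Let $B\subset\G\tS$ be the set of geodesics which pass through $[p,q]$ at a time in $(0,1]$. Each passage counted by $f(\alpha)$ belongs to exactly one lift of $\alpha$ in $B$, and a geodesic in $\tS$ passes through $[p,q]$ at most once. So $\int f\,d\mu=\tilde\mu(B)$ by \eqref{equnfold}.

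For $\eta,\zeta\in\Omega$, the line from $\eta$ to $\zeta$ passes through $[p,q]$ exactly if $[\eta,p]\cup[p,q]\cup[q,\zeta]$ is a geodesic. By (G1) and (G2) this means that $\eta\in sh_q(p)$ and $\zeta\in sh_p(q)$. The parametrizations of such a line which lie in $B$ form an interval of length $1$. Taking $x=y=p$ in \eqref{eqcurrent} and then using \eqref{eqPS}, we obtain
$$\tilde\mu(B)=\nu_p(sh_q(p))\,\nu_p(sh_p(q))=\nu_p(sh_q(p))\,\nu_q(sh_p(q))\,e^{-hd(p,q)}.$$
This is \eqref{eqformula}. By \eqref{eqsector}, both shadow factors lie in $[a,M]$. So we may take $C(S):=\max\{M^2/\mu(\G S),\ \mu(\G S)/a^2\}$.
\end{proof}

\begin{Rmk}
In \cite{Dan} the frequency is measured by the proportion of time which an orbit spends in the set $A_c=\{f\geq1\}$. We have $1_{A_c}\leq f\leq k\,1_{A_c}$ with $k$ depending only on $S$, so the same bounds hold for that quantity.
\end{Rmk}

\begin{Rmk}
No assumption on the holonomy was used. Theorem \ref{Thmfreq} holds, with the same proof, for every flat cone metric on $X$ whose singular cone angles exceed $2\pi$.
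\end{Rmk}

\section{Asymptotic comparison of hyperbolic and flat geodesics}\label{sectcomp}
Let $\sigma$ be the hyperbolic metric on $X$ conformal to the flat metric. For a closed curve $\beta$, let $l_\sigma(\beta)$ and $l_\fl(\beta)$ be the minimal lengths in its free homotopy class. For $v\in T^1X$, lift the hyperbolic geodesic of length $T$ with initial vector $v$ to $\tS$, and let $F_T(v)$ be the flat distance between its endpoints. By the subadditive ergodic theorem, $F_T(v)/T$ converges to a constant $F$ for Liouville-almost every $v$.

\subsection{Comparison with the entropy}
\begin{Thm}\label{Thmentropy}
$F\geq e(S)^{-1}$.
\end{Thm}
\begin{proof}
Let $F'>F$. By Fubini's theorem there are a point of $X$, a set of directions at this point of angular measure $\theta>0$, and a time $T_0$, such that $F_t(v)<F't$ for all these directions $v$ and all $t\geq T_0$. In hyperbolic polar coordinates about a lift of the point, we see that the flat ball of radius $F'T$ has hyperbolic area at least $\theta(\cosh T-\cosh T_0)$. Hyperbolic area is a $\Gamma$-invariant Radon measure, so $e(S)F'\geq1$.
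\end{proof}

\subsection{Comparison with the Rafi constant}
Fix a Margulis constant, at most $\arsinh 1$. A component $Y$ of the thick part of $(X,\sigma)$ is isotopic to a complementary component of a family of disjoint simple closed geodesics, each of length at most $2\arsinh1$. If $Y$ is a pair of pants, $\lambda(Y)$ is the largest value of $l_\fl$ on a boundary curve. Otherwise it is the smallest value of $l_\fl$ on an essential non-peripheral simple closed curve in $Y$.

We use the following published facts. Put $\kappa:=\pi^2|\chi(X)|$.
\begin{enumerate}[(1)]
\item Geodesic currents \cite{Bon86,Bon88} can be identified with the finite measures on $T^1X$ which are invariant under the hyperbolic geodesic flow and the flip. Positive multiples of closed geodesics are dense among them. The geometric intersection number extends to a continuous symmetric bilinear form $i$. A multiple $L_\sigma$ of the Liouville measure satisfies $i(L_\sigma,\beta)=l_\sigma(\beta)$ for all closed curves $\beta$, and $i(L_\sigma,L_\sigma)=\kappa$.
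\item There is a current $L_\fl$ with $i(L_\fl,\beta)=l_\fl(\beta)$ for all closed curves $\beta$ \cite[Theorem 4]{DLR}.
\item For a simple closed hyperbolic geodesic $\alpha$, the open neighborhood of radius $w(\alpha):=\arsinh\bigl(1/\sinh(l_\sigma(\alpha)/2)\bigr)$ is an embedded collar \cite[Theorem 4.1.1]{Bus}.
\item The simple closed geodesics of length at most $2\arsinh1$ belong to a pants decomposition whose curves have hyperbolic length at most $B_g$, where $B_g$ depends only on the genus \cite[Theorem 5.2.3]{Bus}.
\end{enumerate}

\begin{Prop}\label{Propcollar}
Every simple closed hyperbolic geodesic $\alpha$ satisfies
$$2w(\alpha)\,l_\fl(\alpha)\leq i(L_\sigma,L_\fl)\leq\kappa F.$$
\end{Prop}
\begin{proof}
Each time a closed hyperbolic geodesic $\beta$ crosses $\alpha$, it traverses the whole collar. So $2w(\alpha)\,i(\alpha,\beta)\leq i(L_\sigma,\beta)$. By density and continuity this holds for every current in place of $\beta$. Taking $L_\fl$ gives the first inequality.

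For the second we use Bonahon's approximation of $L_\sigma$ by closed curves. Choose $v$ such that $F_T(v)/T\to F$ and the forward orbit of $v$ equidistributes. Then the orbit returns arbitrarily close to $v$ at times $T_n\to\infty$. Close up these orbit segments by short arcs, and let $\beta_n$ be the closed hyperbolic geodesics in the resulting free homotopy classes. By the closing lemma, $\beta_n$ shadows the segment with an error tending to $0$, and $l_\sigma(\beta_n)/T_n\to1$. So the currents $\beta_n/T_n$ converge to a multiple of $L_\sigma$. Pairing with $L_\sigma$ shows that the limit is $L_\sigma/\kappa$. Since $l_\fl(\beta_n)\leq F_{T_n}(v)+O(1)$, we conclude that
\[
i(L_\fl,L_\sigma)/\kappa=\lim_{n\to\infty}l_\fl(\beta_n)/T_n\leq F.\qedhere
\]
\end{proof}

\begin{Thm}\label{Thmrafi}
For every component $Y$ of the thick part,
$$F\geq A\cdot\lambda(Y),\qquad A:=\frac2\kappa\arsinh\frac1{\sinh(B_g/2)}.$$
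\end{Thm}
\begin{proof}
Take the pants decomposition from (4). It contains the boundary curves of $Y$. If $Y$ is not a pair of pants, it also contains a non-peripheral curve of $Y$. In either case one of its curves $\alpha$ satisfies $l_\fl(\alpha)\geq\lambda(Y)$, by the definition of $\lambda(Y)$. Since $l_\sigma(\alpha)\leq B_g$, the claim follows from Proposition \ref{Propcollar}.
\end{proof}

\end{document}
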